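# On Coarse Thresholds in High-Dimensional Random Geometric Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in every dimension $d\ge\log\log n$, a monotone property with a coarse threshold in the spherical random geometric graph is governed by a bounded number of rare, bounded point configurations. For $d\gg\log^2n$ these configurations are subgraphs, so that Friedgut's theorem for $G(n,p)$ carries over, and the exponent $2$ is optimal. The booster conjecture of Bradonjić and Perkins holds on the sphere when $d/\log n$ tends to $0$ or $\infty$. For $d$ of order $\log n$ it is false, on the sphere and in the cube.

## 1. Introduction

An increasing property of a random graph has a *sharp threshold* if its probability passes from $o(1)$ to $1-o(1)$ while the edge density is multiplied by $1+o(1)$. Otherwise its threshold is *coarse*. In the Erdős–Rényi graph $G(n,p)$, connectivity is the standard example of the first kind and containing a triangle is the standard example of the second.

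For $G(n,p)$ there is a general theory. Bollobás and Thomason [2] showed that thresholds always exist, and Friedgut and Kalai [7] bounded their width. Friedgut [6] proved that the triangle is essentially the only coarse example: a property with a coarse threshold is close to the property of containing one of a list of bounded graphs. Bourgain (in the appendix to [6]) and Hatami [9] proved structure theorems for functions of bounded total influence on product spaces.

A random geometric graph (RGG) joins nearby pairs among $n$ random points, so its edges are dependent. Goel, Rai and Krishnamachari [8] bounded the additive width of thresholds in the cube. McColm [13], in dimension one, and Narayanan [15], on spheres, tori and cubes, proved that thresholds in the radius exist. Bradonjić and Perkins [3] treated properties that are monotone under adding *vertices* to a Poisson RGG, in a framework that lets the dimension grow. They conjectured that an *edge*-monotone property with a coarse threshold either has a bounded witness with positive probability, or has a booster: a bounded point set whose presence raises its probability.

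Perkins [16] asked for a theory of sharp thresholds on spheres of growing dimension $d$. The closest earlier result is due to Bangachev and Bresler [1]. By coupling with $G(n,p)$, they showed that sharp thresholds at $p=\Omega(1/n)$ transfer to the RGG when $d\gg\max(np\log^4n,\log^5n)$. They also showed that such a coupling cannot work much below $d=np$. Hu [10] has treated connectivity in all dimensions.

Here we describe the coarse thresholds of all monotone graph properties, with no relation assumed between $d$ and $np$. We use isoperimetry to show that the slope of the threshold controls a fractional moment of the influence of one point. For symmetric functions, this moment turns out to suffice in place of bounded total influence.

The paper is arranged as follows.

1. Section 2 defines the model.
2. Section 3 states a structure theorem for all $d\ge\log\log n$, the booster conjecture away from $d\asymp\log n$, and Friedgut's theorem for $d\gg\log^2n$.
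3. Section 4 shows that both restrictions on $d$ are needed.
4. Sections 5 and 6 contain the proofs, and Section 7 contains two auxiliary estimates.

## 2. Models and Notation

Let $\mathbb S$ be the unit sphere in $\mathbb R^{d+1}$, with geodesic distance and uniform probability measure $\sigma$. Let $V(r)$ be the measure of a cap of radius $r$. The graph $G=G_d(n,p)$ has vertex set $[n]$. We draw $x_1,\dots,x_n$ independently from $\sigma$ and join $i,j$ when their points are within distance $r$, where $V(r)=p$. **Throughout, $d\ge\log\log n$.**

A *property* $A$ is a family of graphs on $[n]$ that is invariant under relabelling and closed under adding edges. Put $\mu(p)=\Pr[G_d(n,p)\in A]$. The *$\epsilon$-window* is the set of $p$ with $\epsilon\le\mu(p)\le1-\epsilon$. We measure lengths in the variable $\log p$, so the threshold is sharp if every $\epsilon$-window has length $o(1)$.

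We say $A$ is *$K$-slow at $p$* if
$$|\mu(p')-\mu(p)|\le K|\log(p'/p)|\quad\text{for all }p'.$$
This is the maximal-function form of Friedgut's hypothesis $p\mu'(p)\le K$. By the Hardy–Littlewood maximal inequality, it holds for all $p$ outside a set of length $2/K$. A sequence $p=p(n)$ is a *coarse point* if, for some fixed $K$ and $\epsilon$, it lies in the $\epsilon$-window and $A$ is $K$-slow there. Thus a threshold is coarse exactly when it has a coarse point along a subsequence.

For $T\in\mathbb S^j$, let $\mu(p\mid T)$ be the probability of $A$ given $(x_1,\dots,x_j)=T$. We call $T$ a *$\delta$-booster* if $\mu(p\mid T)\ge\mu(p)+\delta$, and a *$\delta$-blocker* if $\mu(p\mid T)\le\mu(p)-\delta$. For a list $\mathcal H$ of graphs, $B_{\mathcal H}$ is the property of containing a member of $\mathcal H$.

We write $x_S=(x_i)_{i\in S}$, and "whp" means with probability $1-o(1)$. Positive constants $c,C$ may depend on fixed parameters, such as the size of a tuple, but not on $n$.

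## 3. Sharp Thresholds on High-Dimensional Spheres

The first theorem says that a slow property depends only on the shapes of a few rare clusters of points.

**Theorem 1.** *For all $K,\epsilon>0$ there are $k$ and $\delta>0$ such that the following hold whenever $A$ is $K$-slow at $p$.*

1. *There are symmetric, rotation-invariant functions $\psi_j:\mathbb S^j\to\mathbb R$, $j\le k$, such that*
$$\mathbb E\Big(\mathbf 1_A-\sum_{|S|\le k}\psi_{|S|}(x_S)\Big)^2\le\epsilon,$$
*and the expected number of nonzero terms in the sum is at most $k$.*
2. *If $p$ is in the $\epsilon$-window, then with probability at least $\delta$ some set of at most $k$ sample points is a $\delta$-booster or a $\delta$-blocker.*

Away from logarithmic dimension, boosters suffice.

**Theorem 2.** *Let $p$ be a coarse point of $A$, and suppose $d/\log n$ tends to $0$ or to $\infty$. There are $k$ and $\delta>0$ such that, for large $n$, the sample contains a $\delta$-booster of size at most $k$ with probability at least $\delta$. Moreover:*

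1. *If $d/\log n\to0$, then $np\to0$.*
2. *If $d/\log n\to\infty$, then every limit point of $\log(1/p)/\log n$ is a positive rational.*

This proves the spherical form of the conjecture of [3] in these dimensions. If the graphs of all these boosters already have property $A$, its first alternative holds, and otherwise its second does.

Our main result is Friedgut's theorem for the RGG.

**Theorem 3.** *For all $K,\epsilon>0$ there is $k$ such that the following holds. If $d\ge k\log^2n$ and $A$ is $K$-slow at $p$, then there is a list $\mathcal H$ of graphs, each with at most $k$ vertices and at most $k$ expected copies in $G_d(n,p)$, such that*
$$\Pr[G_d(n,p)\in A\,\triangle\,B_{\mathcal H}]\le\epsilon .$$

**Corollary.** *Let $d\gg\log^2n$. If $\mu(p)=1/2$ at a point with $np\to\infty$ and $np=n^{o(1)}$, then $A$ has a sharp threshold.*

## 4. Two critical dimensions

In logarithmic dimension a coarse threshold can be caused by a blocker alone, for instance by the most distant pair of points.

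**Theorem 4.** *For suitable $m=m(n)\to\infty$, each of the following properties has a coarse threshold. For each, $\mu(p\mid T)\le\mu(p)+o(1)$ uniformly over tuples $T$ of bounded size and over $p$ in any fixed $\epsilon$-window.*

1. *On the sphere with $d\asymp\log n$: every two vertices have at least $m$ common neighbours.*
2. *In $[0,1]^d$ with the $\ell_\infty$ distance and $d=\lfloor\frac14\log_2n\rfloor$, with $p$ again the edge probability: the minimum degree is at least $m$.*

No bounded graph witnesses either property. Hence part 2 disproves Conjecture 1 of [3] in its original model, with growing dimension.

Between $\log n$ and $\log^2n$, boosters exist but subgraphs do not describe them.

**Theorem 5.** *There is an absolute $\epsilon>0$ with the following property. Let $\log n\ll d\ll\log^2n$ and fix $k$. For large $n$ there are $A$ and $p$ such that $A$ is $3$-slow at $p$, yet $\Pr[A\,\triangle\,B_{\mathcal H}]\ge\epsilon$ for every list $\mathcal H$ of graphs on at most $k$ vertices.*

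We do not decide whether the conclusion of Theorem 3 holds at $d\asymp\log^2n$. Our positive results concern the sphere only.

## 5. Proofs

Let $f(x_1,\dots,x_n)$ be the indicator of $A$. It is symmetric and rotation-invariant.

### 5.1. Proof of Theorem 1

We may assume $n$ is large, since otherwise we take $k\ge n$. We may assume $p\ge n^{-3}$, since otherwise $G$ is empty with probability at least $1-1/n$.

Put $h(q)=V'(V^{-1}(q))/q$, so that $d\log p/dr=h(p)$. By Proposition 1 (Section 7), $h$ is decreasing, and for $q'\le q\le1/2$,
$$c\max\Big\{\Big(\frac q{q'}\Big)^{1/d},\sqrt{\frac{\log q'}{\log q}}\Big\}\le\frac{h(q')}{h(q)}\le C\Big(\frac q{q'}\Big)^{1/d}\sqrt{\frac{\log q'}{\log q}}.\tag{1}$$
Lévy's inequality [12] states that caps have the smallest $s$-neighbourhoods $\mathcal U_s$ among sets $\mathcal U$ of given measure. Therefore
$$\partial\mathcal U:=\liminf_{s\downarrow0}\sigma(\mathcal U_s\setminus\mathcal U)/s\ \ge\ qh(q),\qquad q=\min\{\sigma(\mathcal U),1-\sigma(\mathcal U)\}.$$
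We apply this to the fibres of $f$, in the spirit of the geometric influences of [11]. Define
$$Q=Q(x_2,\dots,x_n)=n\operatorname{Var}_{x_1}f,\qquad M=\mathbb EQ^{3/4}.$$

**Lemma 1.** *Let $\dot\mu$ be the lower right derivative of $\mu$ with respect to $\log p$. Then $\mathbb E\min(Q,Q^{3/4})\le C\dot\mu+1/n$. If $p=n^{-o(1)}$, then $C$ may be replaced by $o(1)$.*

*Proof.* Let $\mathcal U=\{x:f(x,x_2,\dots,x_n)=1\}$, a closed set, and increase the radius from $r$ to $r+s$. If $x_1\in\mathcal U_s\setminus\mathcal U$, then $A$ fails at radius $r$ but holds once the new edges at vertex $1$ are added. With probability $1-O_{n,d}(s^2)$ there is at most one new edge, and then this can happen for at most two vertices. By symmetry and Fatou's lemma,
$$n\,\mathbb E\,\partial\mathcal U\le2h(p)\dot\mu .$$

Suppose $np\ge e^{-2d}$. By (1), $h(p)\le Ch(1/n)$, and $h(p)=o(h(1/n))$ if $p=n^{-o(1)}$. Also by (1), $h(q)\ge c\,h(1/n)(nq)^{-1/4}$ for $1/n\le q\le1/2$. Since $nq\ge Q$, we get $n\,\partial\mathcal U\ge c\,h(1/n)\min(Q,Q^{3/4})$, as required.

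Suppose $np<e^{-2d}$. Then $nV(2r)\le2^dnp\le e^{-3}$. Counting spanning trees shows that, with probability at least $1-n^{-2}$, all components at radius $2r$ have at most $2\log n$ points. By monotonicity, either $\mathcal U=\mathbb S$ or $\mathcal U$ is covered by the $r$-caps about $x_2,\dots,x_n$. In the latter case it splits into separated pieces of measure at most $2p\log n$. Applying Lévy's inequality to each piece gives
$$\partial\mathcal U\ge\sigma(\mathcal U)\,h(2p\log n)\ge c\,\sigma(\mathcal U)\,h(p),$$
where the last step uses (1) and $d\ge\log\log n$. Hence $\mathbb EQ\le C\dot\mu+1/n$. ∎

If $X=\mathbb E\min(Q,Q^{3/4})$, then $M\le X+X^{3/4}$. So $M$ is bounded when $A$ is $K$-slow.

A symmetric function $g$ has the orthogonal Hoeffding decomposition $g=\sum_Sg_{|S|}(x_S)$. Here $g_j=P_j\,\mathbb E[g\mid x_1,\dots,x_j]$, and $P_j$ centres a function in each of its $j$ variables. Put $\omega_j=\binom nj\|f_j\|_2^2$. The next proof adapts the random restriction argument of Eldan, Kindler, Lifshitz and Minzer [5].

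**Lemma 2.** *For $k\ge1$, we have $\sum_{j\ge k}\omega_j\le CMk^{-3/4}$.*

*Proof.* Put each index in $J$ with probability $\eta$, and fix the points outside $J$ at random. Let $\omega^*$ be the level-one weight of the resulting function of $x_J$. Then
$$\mathbb E\omega^*=\sum_jj\eta(1-\eta)^{j-1}\omega_j.$$
Relabel so that $1\in J$, and let $\mathbb E_J$ average over $x_J$. Minkowski's inequality gives $\sqrt{\omega^*}\le\sqrt{|J|/n}\;\mathbb E_J\sqrt Q$. Since $\omega^*\le1$, Jensen's inequality gives
$$\omega^*\le(\omega^*)^{3/4}\le(|J|/n)^{3/4}\,\mathbb E_JQ^{3/4}.$$
Thus $\mathbb E\omega^*\le\eta^{3/4}M$. Taking $\eta=2^{-i}$ bounds the weight on levels $2^{i-1}\le j<2^i$ by $8M2^{-3i/4}$. Sum over $i$. ∎

In particular $\operatorname{Var}f\le CM$. With Lemma 1, this has two consequences.

- **(W1)** On the $\epsilon$-window, $\dot\mu\ge c(\epsilon)$, so the window has bounded length.
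- **(W2)** At a coarse point, after passing to a subsequence, $p=n^{-a+o(1)}$ with $0<a\le2$.

Let $\nu=n\sigma$. Call $\phi\ge0$ on $\mathbb S^j$ *$\theta$-flat* if, whenever some of its variables are fixed (possibly none or all), its $\nu$-integral over the others is at most $\theta$. Let $Z$ be the sum of $\phi(x_{i_1},\dots,x_{i_j})$ over any set of tuples with distinct indices. Sorting pairs of tuples by their overlap gives
$$\mathbb EZ^2\le C\theta\int\phi\,d\nu^j.\tag{2}$$

The function $f_j^2$ is $C$-flat. To see this, centre $f$ in $x_1,\dots,x_i$ and fix these variables. The result is bounded by $2^i$, and its Hoeffding terms include $f_j(x_1,\dots,x_i,x_S)$ for every $S$ of size $j-i$. Now apply Bessel's inequality. Consequently the indicator of
$$R_\delta=\{x\in\mathbb S^j:|f_j(x)|>\delta\}$$
is $C\delta^{-2}$-flat.

The next lemma says that $f_j$ is concentrated on $R_\delta$. Its final step follows Bourgain [6, Appendix].

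**Lemma 3.** *For fixed $j\ge1$ and bounded $M$, the integral $\int_{R_\delta^c}f_j^2\,d\nu^j$ tends to $0$ with $\delta$, uniformly in $n$ and $f$.*

*Proof.* Take $j$ disjoint blocks of $m=\lfloor n/j\rfloor$ indices, with $1$ in the first block. Let $S$ range over their transversals, and $T$ over the transversals of the last $j-1$ blocks. Put
$$Z=\sum_Sf_j(x_S)^2,\qquad a_i=\sum_{S\ni i}f_j(x_S)^2.$$
We first show that $m\,\mathbb E[a_1;a_1\le\theta]\to0$ as $\theta\to0$.

Let $\phi(x_1,x_T)=f_j(x_1,x_T)\Pr[a_1\le\theta\mid x_1,x_T]$. Let $\tilde\phi$ be $\phi$ centred in each variable of $x_T$. Put $\Psi=\sum_T\tilde\phi(x_1,x_T)$ and $Df=f-\mathbb E_{x_1}f$. Since centring is self-adjoint,
$$\mathbb E[a_1;a_1\le\theta]=\sum_T\mathbb E[f_j\phi]=\mathbb E[Df\cdot\Psi].$$
Symmetrization and Khinchine's inequality, applied one block at a time, give for any Hilbert-space-valued kernel $\chi$
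$$\mathbb E\Big\|\sum_T\tilde\chi(x_T)\Big\|^4\le C\,\mathbb E\Big(\sum_T\|\chi(x_T)\|^2\Big)^2 .$$

We use this twice, together with (2). For fixed $x_1$, the function $\phi(x_1,\cdot)^2$ is $C\theta$-flat, because each of its partial integrals is at most $C$ times a conditional expectation of $a_1\mathbf 1\{a_1\le\theta\}$. Hence $n\,\mathbb E\Psi^4\le C\theta$. Next, regard $\phi(\cdot,x_T)$ as an element of $L^2(\nu)$. Its squared norm is a $C$-flat function of $x_T$, so $\mathbb E(n\,\mathbb E_{x_1}\Psi^2)^2\le C$.

We have $|Df|\le1$ and $\mathbb E_{x_1}|Df|=2Q/n$. For any $L$, Hölder's inequality now gives
$$n\,\mathbb E[|Df\,\Psi|;Q\le L]\le CL^{3/4}\theta^{1/4},$$
$$n\,\mathbb E[|Df\,\Psi|;Q>L]\le\mathbb E\Big[\sqrt{Q\cdot n\,\mathbb E_{x_1}\Psi^2};\,Q>L\Big]\le C\,\mathbb E[Q^{2/3};Q>L]^{3/4}\le C(ML^{-1/12})^{3/4}.$$
Choosing $L$ large and then $\theta$ small proves the assertion.

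Each block has at most $Z/\theta$ indices with $a_i>\theta$. Therefore
$$\sum_Sf_j(x_S)^2\,\mathbf 1\{x_S\notin R_\delta\}\le\sum_ia_i\mathbf 1\{a_i\le\theta\}+\min\{Z,(Z/\theta)^j\delta^2\}.$$
By (2), $\mathbb EZ^2\le C$. Take expectations, and choose $\theta$ and then $\delta$ small. ∎

*Proof of part 1.* By Lemmas 2 and 3, for suitable $k$ and $\delta$ the function $f$ is within $\sqrt\epsilon/2$ in $L^2$ of
$$f_0+\sum_{j=1}^k\sum_{|S|=j}P_j(f_j\mathbf 1_{R_\delta})(x_S).$$
Expand each $P_j$ into conditional expectations. This gives a sum $\sum_{|S|\le k}u_{|S|}(x_S)$ whose *mass* $\sum_S\|u_{|S|}\|_1$ is bounded, because $\nu^j(R_\delta)\le C\delta^{-2}$.

Fix $\eta>0$. For $j=k,\dots,1$ in turn, write $u_j=\psi_j+e_j$ with $e_j=u_j\mathbf 1\{|u_j|\le\eta\}$. Replace $e_j$ by $e_j-P_je_j$, which is a sum of functions of fewer variables, and absorb it into the lower terms. Let $\psi_0$ be the final constant term.

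Each step multiplies the mass by at most $2^k$, so the mass stays below some $L$ independent of $\eta$. The discarded terms $P_je_j(x_S)$ are orthogonal and have total squared norm at most $k\eta L$. The expected number of nonzero terms $\psi_{|S|}(x_S)$ is at most $1+L/\eta$. Take $\eta$ small and enlarge $k$.

*Proof of part 2.* Since $\operatorname{Var}f\ge\epsilon/2$, Lemmas 2 and 3 give a bounded $j\ge1$ and $\delta>0$ with $\nu^j(R_\delta)\ge c$. By (2) and the second moment method, some tuple of sample points lies in $R_\delta$ with probability bounded below. Write $F(x_T)=\mu(p\mid x_T)$. Since
$$f_j(x)=\sum_{T\subseteq[j]}(-1)^{j-|T|}\big(F(x_T)-\mu(p)\big),$$
every tuple in $R_\delta$ contains a $2^{-j}\delta$-booster or blocker. ∎

### 5.2. Proof of Theorem 2

It suffices to prove the conclusions along a subsequence of any given subsequence, so we pass to subsequences freely. By Lemma 2 there is a least $j\ge1$ with $\lim\omega_j>0$, and $j\ge2$ by rotation invariance. By Lemma 3 we may fix $\delta$ with $\nu^j(R_\delta)\ge c$.

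For symmetric $g$ we have $\int g_i^2\,d\nu^i\le C\|g\|_2^2$. So if $\pi$ is a measure of bounded mass on $\mathbb S^i$ with $\pi\le\nu^i/w$, then
$$\int|g_i|\,d\pi\le C\|g\|_2/\sqrt w.\tag{3}$$
Call a measure of bounded mass on $\mathbb S^j$ *spread* if its marginal on each $T\subseteq[j]$ is at most $C\nu^{|T|}$. By flatness, the restriction of $\nu^j$ to $R_\delta$ is spread.

Let $\gamma\to0$ be a sequence, specified below, and let $f^\pm$ be the indicator of $A$ at density $pe^{\pm\gamma}$. Slowness gives $\|f^+-f^-\|_2^2\le2K\gamma$. Put
$$\Delta(x)=\sum_{T\subseteq[j]}\mathbb E[f^+-f^-\mid x_T].$$
By the Hoeffding expansion and (3), $\int_{R_\delta}\Delta\,d\nu^j=O(\sqrt\gamma)$. Call $x\in R_\delta$ *good* if $\Delta(x)\le\gamma^{1/4}$. The remaining points of $R_\delta$ have measure $o(1)$. We will repeatedly use the bound $\nu^j(R_{\delta/2})\le C\delta^{-2}$.

**The case $d\ll\log n$.** Suppose first that $np\to0$. The first $k$ vertices are isolated with probability $1-o(1)$, and replacing isolated points can only add edges. So there are no bounded $\delta$-blockers for any fixed $\delta$, and Theorem 1 supplies boosters.

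It remains to rule out $np\ge c$. Take $\gamma=n^{-1/(2jd)}$. Fix $x_1$, and let $E\subseteq\mathbb S^{j-1}$ be the corresponding section of the good set. By rotation invariance, $q:=\sigma^{j-1}(E)\asymp n^{-j}$. Put $\theta=2q^{1/(j-1)}$.

Consider the points of $E$ whose $j-1$ one-coordinate sections all have measure greater than $\theta$. Each projection of this set has measure at most $q/\theta$. By the Loomis–Whitney inequality, the set has measure less than $q/2$. So in some coordinate, the sections of measure at most $\theta$ carry measure at least $q/(2j)$.

Fix a large constant $U$, and enlarge each such section by distance $s=U/h(e^U\theta)$. By Lévy's inequality its measure grows by a factor at least $e^U$. By (1),
$$s\,h(p/2)=O\big((\theta/p)^{1/d}\big)=o(\gamma).$$
Hence moving one point by $s$ leaves the graph between the original graphs at densities $pe^{\pm\gamma}$, and changes $f_j$ by at most $\Delta$. The enlarged sections thus lie in $R_{\delta/2}$. This gives $\nu^j(R_{\delta/2})\ge ce^U$, a contradiction for large $U$.

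**The case $d\gg\log n$.** By (W2), $p=n^{-a+o(1)}$ with $0<a\le2$. Put
$$\ell=\sqrt{\log n},\qquad\kappa=\frac{\log n}{\sqrt d}=o(\ell),\qquad z_{ab}=\sqrt d\,\langle x_a,x_b\rangle,\qquad t=\sqrt d\cos r.$$
Then $ab$ is an edge exactly when $z_{ab}\ge t$. We identify a tuple, up to rotation, with its vector $z$.

Call $z$ *tame* if $\|z\|_\infty\le C_0\ell$. We have $\Pr[|z_{ab}|>y]\le2e^{-y^2/2}$. So by taking $C_0$ large in terms of the tuple sizes involved, we may discard tuples that are not tame, and we do so throughout. Let $\varphi$ be the standard normal density. By Proposition 2 (Section 7), the density $\rho$ of $z$ satisfies
$$\partial_{ab}\log\rho=-z_{ab}+O(\kappa),\tag{4}$$
$$\rho(z)=\exp\Big(d^{-1/2}\sum_{a<b<c}z_{ab}z_{bc}z_{ac}+O(\kappa^2)+o(1)\Big)\prod_{a<b}\varphi(z_{ab}).\tag{5}$$
In particular $\rho=n^{o(1)}\prod\varphi(z_{ab})$ and $t\sim\sqrt{2\log(1/p)}\asymp\ell$. By Proposition 1, multiplying $p$ by $e^\gamma$ lowers $t$ by $\Theta(\gamma/\ell)$.

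**Lemma 4.** *Let $z,z'$ be tame, with $\|z-z'\|_\infty\le u$ and $u\kappa=o(\gamma)$. They can be realized by $j$-tuples such that, when the same $n-j$ random points are added to both, whp $|z_{ai}-z'_{ai}|=o(\gamma/\ell)$ for all $a\le j<i$. If $z,z'$ agree on an initial segment of the points, those points need not move.*

*Proof.* Realize both tuples in one $j$-dimensional subspace using Cholesky factors. These are Lipschitz near the identity, so each point moves by $O(u/\sqrt d)$. Whp every other point has a projection of length $O(\ell/\sqrt d)$ on this subspace. So $z_{ai}$ changes by $O(u\ell/\sqrt d)=O(u\kappa/\ell)$. ∎

For such $z,z'$, with $z$ good, monotonicity of $A$ gives
$$\begin{aligned}F(z')&\le F(z)+o(1)&&\text{if the graph of $z'$ is contained in that of $z$},\\ f_j(z')&=f_j(z)+o(1)&&\text{if the two graphs are equal.}\end{aligned}\tag{6}$$

Now suppose $u\kappa=o(\gamma)$ and $y\ge C(\kappa+u)$. Let $E$ be a set of good points with $|z_{ab}|\ge y$, on which moving $z_{ab}$ towards $0$ by $u$ preserves the graph. By (4) this move multiplies the density by at least $e^{uy/2}$. By (6) it maps $E$ into $R_{\delta/2}$. Therefore
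$$\nu^j(E)\le C\delta^{-2}e^{-uy/2}.\tag{7}$$

Take $\gamma=\sqrt{\kappa/\ell}$. Let $H$ be a graph, with $e$ edges, such that the good points with graph $H$ have measure bounded below. By (5), $j-ae\ge0$.

Apply (7) with $u=U/\ell$ and $y=\eta\ell$, where $\eta$ is small and $U$ is large in terms of $\eta$. We find a good point with graph $H$ whose edge coordinates lie in $[t,t+U/\ell]$ and whose other coordinates are at most $\eta\ell$ in absolute value. Some cube of side $1/\ell$ with a corner at this point has graph $H$ throughout, so it lies in $R_{\delta/2}$ by (6). By (5) its measure is at least $n^{j-ae-j^2\eta^2-o(1)}$. Letting $\eta\to0$ gives $j=ae$. Thus $e\ge1$ and $a$ is rational.

It remains to find boosters. By minimality of $j$, we have $\int f_i^2\,d\nu^i\to0$ for $1\le i<j$. So for any spread measure,
$$F=\mu(p)+f_j+o(1)\quad\text{outside a set of measure }o(1).\tag{8}$$
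Suppose a set $E$ of good points with $f_j<-\delta$ has measure bounded below. Since $e\ge1$ above, we may assume that they all have a given edge $ab$.

Lower $z_{ab}$ by $U/\ell$. By (4) this does not decrease the density of any subtuple, so the image of $\nu^j|_E$ is spread. By (6) and (8), we have $f_j<-\delta/2$ at the images of almost all points of $E$. By (4) these images have $\nu^j$-measure at least $ce^{cU}$, which is impossible for large $U$.

So $f_j>\delta$ on almost all of $R_\delta$, and by (8) almost all of $R_\delta$ consists of $\delta/2$-boosters. By (2), one of them occurs in the sample with probability bounded below. ∎

### 5.3. Proof of Theorem 3

If the theorem fails, there is a sequence of counterexamples with $k\to\infty$, and hence with $n\to\infty$ and $\kappa\to0$. It suffices to find one fixed list $\mathcal H$, with bounded expected counts, that works along a subsequence. If $\operatorname{Var}f\to0$, use the empty list or the graph with no vertices. Otherwise $p=n^{-a+o(1)}$ with $0<a\le2$. We use the tools of Section 5.2, for every $j$, with $\gamma=\sqrt\kappa$, so that all bounded moves are allowed. As in [6], the plan is to show that $f$ depends only on the rare subgraphs of $G$.

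**Critical graphs.** For a graph $H$ on $[j]$, let $\Omega_H\subseteq\mathbb S^j$ be the set of tuples inducing $H$, and put $w(H)=\nu^j(\Omega_H)$. Let $\pi_H$ be the uniform measure on $\Omega_H$. Write $\Pr_H$ and $\mathbb E_H$ for the model conditioned on $x_{[j]}\in\Omega_H$. Let $z^H$ equal $t$ on edges and $0$ elsewhere, and let $\triangle(H)$ count triangles.

The exponent in (5) equals $\triangle(H)t^3/\sqrt d+O(\kappa\|z-z^H\|_\infty)+o(1)$. Dominated convergence therefore gives
$$w(H)\sim n^jp^{e(H)}\beta^{\triangle(H)},\qquad\beta=e^{t^3/\sqrt d}=n^{o(1)}.\tag{9}$$
It also shows that under $\pi_H$, the variables $t(z_{ab}-t)$ for edges and $z_{ab}$ for non-edges converge in total variation to independent standard exponentials and normals. In particular, the marginal of $\pi_H$ on $T$ is within $o(1)$ of $\pi_{H[T]}$.

By (9), adding an edge multiplies $w$ by $o(1)$. Writing $w(S)=w(H[S])$, we also get
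$$w(S\cup T)\,w(S\cap T)\le(1+o(1))\,w(S)\,w(T).\tag{10}$$

Pass to a subsequence on which every $w(H)$ converges in $[0,\infty]$. Call $H$ *viable* if all its induced subgraphs have $\lim w>0$, and *critical* if also $\lim w(H)<\infty$. Whp all induced subgraphs of $G$ of bounded size are viable. By (10), the critical vertex sets of a viable graph are closed under union and intersection. So each viable set $S$ has a largest critical subset $c(S)$.

The *skeleton* $\mathcal K_k$ is the unlabelled graph induced by the union of all critical sets of at most $k$ vertices in $G$. Its expected size is bounded. Pass to a subsequence on which $\Pr[\mathcal K_k=H]$ and $\mathbb E[f;\mathcal K_k=H]$ converge for all $k$ and $H$. Call $H$ a *$k$-type* if the first limit is positive. Every $k$-type is critical.

For critical $H$ and uniformly bounded symmetric $g$, the Hoeffding expansion and (3) give
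$$\mathbb E_Hg=\sum_{T\text{ critical}}\int g_{|T|}\,d\pi_{H[T]}+o(1),\qquad|\mathbb E_Hg|\le C_H\|g\|_2+o(1).\tag{11}$$
So symmetric events that hold whp also hold whp under $\Pr_H$.

**Claim 1.** $\limsup_n\|f-\mathbb E[f\mid\mathcal K_k]\|_2^2\le Ck^{-3/4}$.

*Proof.* Put $c_H=\int f_j\,d\pi_H$ if $H$ is critical and $c_H=0$ otherwise. We first show that
$$\int_{\Omega_H}(f_j-c_H)^2\,d\nu^j\to0.\tag{12}$$
If $H$ is not viable, flatness bounds the integral by $C\min_Tw(T)\to0$.

Otherwise fix $\delta$ and $U$, and let $\mathcal B=\{z\in\Omega_H:\|z-z^H\|_\infty\le U\}$. For large $U$, this box carries almost all of $\pi_H$. By (7) with $u=1$ and $y=U$,
$$\nu^j\big((R_\delta\cap\Omega_H)\setminus\mathcal B\big)\le C\delta^{-2}e^{-U/2}+o(1).$$
If $\mathcal B$ contains a good point, then by (6) $f_j$ varies by $o(1)$ on $\mathcal B$. In that case $\mathcal B\subseteq R_{\delta/2}$, which forces $H$ to be critical. If $\mathcal B$ contains no good point, then $\nu^j(\mathcal B\cap R_\delta)=o(1)$. Letting $U\to\infty$ and then $\delta\to0$, and using Lemma 3, proves (12).

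Let $g=f-\mathbb E[f\mid\mathcal K_k]$. If $H$ is critical with at most $k$ vertices, its number of induced copies is a function of $\mathcal K_k$, and so is orthogonal to $g$. By symmetry, $\mathbb E_Hg=0$. Induction on the number $j$ of vertices of $H$, using (11), gives $\int g_j\,d\pi_H\to0$. By (12), $\int g_jf_j\,d\nu^j\to0$ for all $j\le k$. Hence
$$\|g\|_2^2=\mathbb E[gf]\le\|g\|_2\Big(\sum_{j>k}\omega_j\Big)^{1/2}+o(1),$$
and Lemma 2 applies. ∎

We now show that the dependence on the skeleton is monotone. In $G(n,p)$ one could use positive correlation inequalities; here we move points instead. Let $H'$ be a critical graph on $I\sqcup W$ such that $H=H'[I]$ is critical. Draw the configuration $X$ from $\Pr_{H'}$, and obtain $X''$ by resampling the points of $W$ uniformly. The law of $X''$ is within $o(1)$ of $\Pr_H$.

**Claim 2.** *Whp $f(X)\ge f(X'')$.*

*Proof.* Obtain $X'$ from $X$ by subtracting $1$ from $z_{ab}$ for every edge $ab$ of $H'$ that meets $W$. We move only the points of $W$, as in Lemma 4. Whp $f(X')\le f^+(X)$, and whp $f^+(X)=f(X)$ by (11). It remains to show that $f(X')=f(X'')$ whp.

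The marginal of $X'$ on $T\subseteq I\cup W$ is within $o(1)$ of a shift of $\pi_{H'[T]}$. By (4) this shift is at most $\nu^{|T|}/w(T)$. So the second estimate in (11) holds for $X'$ as well as for $X''$. By Claim 1, both $f(X')$ and $f(X'')$ agree with one and the same function of the skeleton $\mathcal K_k$, except with a probability that vanishes as $n\to\infty$ and then $k\to\infty$. It therefore suffices to show that, for fixed $k$, whp no critical set of size at most $k$ meets $W$ in either configuration.

In both configurations, whp $I\cup W$ induces $H$ together with isolated vertices. Condition on these points. Consider the copies of a critical graph $J$ that meet $I\cup W$ in a given set $T$ with $T\cap W\neq\emptyset$. By (5) and (9), their expected number is at most $n^{o(1)}w(J)/w(J[T])$. Here $J[T]$ is an induced subgraph of $H$ together with at least one isolated vertex, so $w(J[T])\ge cn$. The expectation tends to $0$. ∎

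**Claim 3.** *If $H$ and $H'$ are $k$-types and $H$ is an induced subgraph of $H'$, then*
$$\lim\mathbb E[f\mid\mathcal K_k=H']\ge\lim\mathbb E[f\mid\mathcal K_k=H].$$

*Proof.* Work under $\Pr_{H'}$. Let $E'$ be the event that the skeleton of $G$ has vertex set $I\cup W$. Let $E$ be the event that the skeleton of $G-W$ has vertex set $I$. Both have probability bounded below. By symmetry, and by the last paragraph of the preceding proof,
$$\mathbb E[f\mid\mathcal K_k=H']=\mathbb E_{H'}[f(X)\mid E'],\qquad\mathbb E[f\mid\mathcal K_k=H]=\mathbb E_{H'}[f(X'')\mid E]+o(1).$$

Call a critical set $J$ of at most $k$ vertices *bad* if $J\not\subseteq I\cup W$, the set $J\cup I\cup W$ is viable, and $c(J\setminus W)\subseteq I$. Let $N$ be the event that there is no bad set. On $E$, every critical set $J$ of at most $k$ vertices has $c(J\setminus W)\subseteq I$. So $E'=E\cap N$ up to probability $o(1)$.

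Let $Y$ denote all points outside $W$. We will show that $\xi=\Pr_{H'}[N\mid Y]$ is within $o(1)$ of a constant whp. Since $E$ and $f(X'')$ depend only on $Y$ and fresh randomness, it follows that
$$\mathbb E_{H'}[f(X'')\mid E']=\mathbb E_{H'}[f(X'')\mid E]+o(1),$$
and Claim 2 finishes the proof.

*Step 1: dependence on $x_I$.* If $J$ is bad then $J\cup I\cup W$ is critical, so the expected number of bad sets is bounded. Two independent samples from $\pi_{H'}$ differ by $O(1)$ in probability. Realize them as in Lemma 4, with the same outside points. Then $N$ can differ between them only if, in one sample, some bad $J$ has $|z_{ai}-t|\le\gamma/\ell$ for some $a\in I\cup W$ and $i\in J\setminus(I\cup W)$. Given the graph on $J\cup I\cup W$, this has probability $o(1)$, by the limit law following (9). So $\Pr_{H'}[N\mid x_{I\cup W}]$ is asymptotically constant, and hence so is $\mathbb E_{H'}[\xi\mid x_I]$.

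*Step 2: dependence on the other points.* For $i\notin I\cup W$, let $b_i$ be the probability, given $Y$, that $i$ lies in a bad set. Resampling $x_i$ affects $N$ only if $i$ lies in a bad set before or after. The Efron–Stein inequality gives
$$\operatorname{Var}(\xi\mid x_I)\le2\sum_i\mathbb E[b_i^2\mid x_I].$$
Here $b_i^2$ is the probability that $i$ lies in bad sets $J$ and $J'$ for two placements $W$ and $W'$ that are conditionally independent given $x_I$.

The marginal of $\pi_{H'}$ on $I$ is within $o(1)$ of $\pi_H$. So whp the extensions of $x_I$ to $H'$ have $\nu^{|W|}$-measure at least $w(H')/(2w(H))$. On this event, $(x_I,x_W,x_{W'})$ has bounded density with respect to the product of copies of $\nu$. The contribution of this event to $\sum_i\mathbb Eb_i^2$ is therefore at most $C\sum w(S\cup S')$. The sum runs over the finitely many possible graphs on $S\cup S'$, where
$$S=I\cup W\cup J,\qquad S'=I\cup W'\cup J',\qquad i\in J\cap J'.$$

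Both $S$ and $S'$ are critical. The set $S\cap S'=I\cup(J\cap J')$ is viable. It is not critical, since otherwise its intersection with $J$ would be a critical subset of $J\setminus W$ containing $i\notin I$. Thus $w(S\cap S')\to\infty$, and (10) gives $w(S\cup S')\to0$. ∎

To finish, choose $k$ so that the bound in Claim 1 is below $\epsilon/8$. Choose a finite family $\mathcal C$ of $k$-types with total limiting probability at least $1-\epsilon/4$. Put
$$\mathcal H=\{H\in\mathcal C:\lim\mathbb E[f\mid\mathcal K_k=H]>1/2\}.$$
Adding an edge to a critical graph makes $w$ tend to $0$. So whp every copy of a member of $\mathcal H$ is induced, and hence is an induced subgraph of the skeleton. By Claim 3, on the event $\mathcal K_k\in\mathcal C$, whp $B_{\mathcal H}$ holds exactly when $\mathcal K_k\in\mathcal H$. Therefore
$$\limsup\Pr[A\,\triangle\,B_{\mathcal H}]\le\epsilon/4+2\cdot\epsilon/8<\epsilon.$$
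The members of $\mathcal H$ are critical, so their expected counts are bounded. ∎

*Proof of the Corollary.* By (W1), a coarse point would also satisfy $np\to\infty$ and $np=n^{o(1)}$. By (9), a critical graph on $j\ge1$ vertices would then have $j$ edges, giving $w\ge(1-o(1))(np)^j\to\infty$. So the skeleton is empty. Claim 1 gives $\operatorname{Var}f\to0$, a contradiction. ∎

## 6. Proofs of Theorems 4 and 5

Let $L(p,y)$ be the measure of the intersection of two caps of measure $p$ whose centres have inner product $y$. Suppose that $d\ge c\log n$, $p=n^{-\Theta(1)}$, $\tau=\cos r\le1/2$, and $y$ is bounded away from $\pm1$. Then, for small $\eta\ge0$ and bounded $\gamma\ge0$,
$$L(p,y-\eta)\le n^{-c\eta}L(p,y),\qquad L(pe^\gamma,\,y-C\gamma/\log n)\le L(p,y).\tag{13}$$

To prove this, project onto the plane of the two centres. The projected density is proportional to $(1-|u|^2)^{(d-3)/2}$. The intersection becomes a wedge whose opening angle increases with $y$ and whose apex is at distance $b=\tau\sqrt{2/(1+y)}$ from the origin. Translating the wedge outwards by $s$ multiplies its measure by at most $e^{-(d-3)bs}$. Since $d\tau^2\asymp\log n$, this gives the first inequality. By Proposition 1, multiplying $p$ by $e^\gamma$ lowers $\log\tau$ by $O(\gamma/\log n)$. Lowering $y$ by $C\gamma/\log n$ restores the apex and narrows the wedge, which gives the second.

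### Proof of Theorem 4, part 1

Let $\Lambda(y)=\binom n2\Pr[\langle x_1,x_2\rangle<y]$, and define $y_0$ by $\Lambda(y_0)=1/2$. Since $d\asymp\log n$, the value $y_0$ is bounded away from $-1$ and $0$. By Proposition 1, $(\log\Lambda)'=O(\log n)$ near $y_0$.

Choose $p_0$ so that $\tau$ is a small constant. The wedge description shows that $m:=nL(p_0,y_0)\ge\sqrt n$. For $p$ within a constant factor of $p_0$, define $y(p)$ by $nL(p,y(p))=m$. By (13),
$$|y(p)-y_0|=O(|\log(p/p_0)|/\log n).$$
Whp no pair has inner product within $n^{-1/10}$ of $y(p)$. By (13) and Chernoff's bound, whp all pairs above $y(p)$ have at least $m$ common neighbours, and all pairs below it have fewer than $m-n^{1/4}$.

Thus whp $A$ holds exactly when no pair lies below $y(p)$. Inner products of distinct pairs are pairwise independent, so the first and second moments give $1/2-o(1)\le\mu(p_0)\le2/3+o(1)$. Also
$$\mu(p_0e^\gamma)-\mu(p_0)\le\Lambda(y_0)-\Lambda(y(p_0e^\gamma))+o(1)\le C\gamma+o(1).$$
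So the threshold is coarse.

By (W1), every $\epsilon$-window lies within a constant factor of $p_0$. There, except with probability $o(1)$, failure of $A$ implies that some pair has fewer than $m-n^{1/4}$ common neighbours. By symmetry, we may take this pair to avoid the first $k$ vertices. No replacement of the first $k$ points can then produce $A$. ∎

### Proof of Theorem 4, part 2

Fix a small $c_0>0$ and consider $r\in[\frac12-2c_0,\frac12]$. For $x\in[0,1]^d$, put $y_i=\min(x_i,1-x_i)$. The $r$-ball about $x$ has volume
$$b_r(x)=\prod_i\big(r+\min(y_i,r)\big)\ge n^{-1/2},$$
and $p=(2r-r^2)^d$. Both $\log b_r(x)$ and $\log p$ grow at rate $\Theta(d)$ in $r$. Let $Z_r$ be the minimum of $\log b_r$ over the sample. By Chernoff's bound, whp the minimum degree is $(1+o(1))ne^{Z_r}$.

For small $c_0$, all $x$ outside a set of volume $o(1/n)$ have at least $d/4$ values $y_i$ in $[c_0,r]$. For such $x$ and $0<\eta\le1$, multiplying every $y_i$ by $1-\eta/d$ lowers $\log b_r$ by at least $c\eta$. This map multiplies volume by at least $e^{-2\eta}$. So $\Lambda(s)=n\Pr[\log b_r(x)\le s]$ satisfies $\Lambda(s+c\eta)\le e^{2\eta}\Lambda(s)+o(1)$. Since $\Pr[Z_r>s]=(1-\Lambda(s)/n)^n$, we obtain
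$$\sup_s\Pr[s<Z_r\le s+c\eta]\le C\eta+o(1).\tag{14}$$

Let $r_0=\frac12-c_0$, and choose $m$ so that $\log(m/n)$ is the median of $Z_{r_0}$. By (14), $\mu=1/2+o(1)$ at $r_0$, and multiplying $p$ by $e^\gamma$ changes $\mu$ by $O(\gamma)+o(1)$. So the threshold is coarse.

By Cramér's theorem, $Z_{r_0}/d$ converges in probability to a constant. Hence every $\epsilon$-window lies in the range of $r$ considered. There, (14) shows that the minimum degree lies in $[m-k,m)$ with probability $o(1)$. As in part 1, no replacement of $k$ points raises $\mu$ by more than $o(1)$. ∎

### Proof of Theorem 5

Here $\kappa\to\infty$ and $\kappa=o(\ell)$. Let $H$ be $K_7$ without the edge $12$, and put
$$\Lambda(p,s)=\nu^7\{z:\ z_{ab}\ge t\text{ for all }ab\in H,\ z_{12}\ge s\}.$$
Take $s\in[C_1\kappa,C_1\kappa+1]$, with $C_1$ a large absolute constant. By (5), $\Lambda(p,s)=n^{7+o(1)}p^{20}$. For $p=n^{-7/20+o(1)}$ and bounded $\gamma\geq 0$ and $U\geq 0$, equation (4) gives
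$$\begin{aligned}\Lambda(pe^\gamma,s)&\le e^{C\gamma}\Lambda(p,s)+o(1),\\ \Lambda(p,s-U/\kappa)&\le C_U\Lambda(p,s)+o(1),\\ \Lambda(p,s+1)&\le e^{-\kappa}\Lambda(p,s)+o(1).\end{aligned}$$
For the first, raise each edge coordinate by $O(\gamma/\ell)$. For the second, note that the density varies by a bounded factor when $z_{12}$ is within $O(1/\kappa)$ of $s$. For the third, lower $z_{12}$ by $1$.

Define $p_0=p_0(s)$ by $\Lambda(p_0,s)=\lambda$, for a small absolute constant $\lambda$. By the first and third inequalities, the values $p_0(s)$ cover an interval whose length tends to infinity.

Put $m=\frac12nL(p_0,s/\sqrt d)$, which is $n^{3/10+o(1)}$ by (5). Let $A$ be the property of containing a copy of $H$ whose vertices $1,2$ have at least $m$ common neighbours. By (13) and Chernoff's bound, for an absolute constant $U$, whp both of the following hold.

- At density $p_0$, every pair with $z\ge s$ has at least $m$ common neighbours.
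- At density $e\,p_0$, no pair with $z<s-U/\kappa$ does.

The second statement gives $\mu(e\,p_0)\le C\lambda+o(1)\le1/2$.

For a lower bound, let $Z$ count the ordered tuples of sample points in the set defining $\Lambda(p_0,s)$. Tuples sharing at most one point are independent. Those sharing $i$ points, $2\le i\le6$, contribute at most $n^{14-i+o(1)}p_0^{40-\binom i2}=o(1)$ to $\mathbb EZ^2$, because $\binom i2<20i/7$. So $\mathbb EZ^2\le\lambda^2+7!\,\lambda+o(1)$. Hence $\mu(p_0)\ge2\epsilon$ for an absolute $\epsilon\in(0,1/4)$.

For fixed $k$ there are boundedly many properties $B_{\mathcal H}$, and by (W1) their $\epsilon$-windows have bounded length. Choose $s$ so that $[p_0,e\,p_0]$ avoids all of them. This interval has length $1>2/3$, so it contains a point $p$ at which $A$ is $3$-slow. At that point $2\epsilon\le\mu(p)\le1/2$, while every $B_{\mathcal H}$ has probability below $\epsilon$ or above $1-\epsilon$. ∎

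## 7. Caps and Gram matrices

**Proposition 1.** *The function $h$ is decreasing. For large $d$ and $q\le1/2$, we have $h(q)\asymp d\sqrt{q^{-2/d}-1}$, with absolute constants. Consequently (1) holds.*

*Proof.* We have $V'(r)=c_d\sin^{d-1}r$ with $c_d\asymp\sqrt d$. This is log-concave, so $V$ is log-concave and $h$ is decreasing. Let $q=V(r)$ with $r\le\pi/2$, and put $u=\cot r$. Then
$$\frac1{h(q)}=\int_0^r\Big(\frac{\sin(r-y)}{\sin r}\Big)^{d-1}dy.$$
The integrand is at most $e^{-(d-1)(uy+y^2/2)}$, and it is at least $1/e$ for $y\le c/(\sqrt d+du)$. Hence $h(q)\asymp\sqrt d+du$, and
$$q^{-2}=(h/V')^2\asymp(1+du^2)(1+u^2)^{d-1}.$$
Treating $u\le1$ and $u\ge1$ separately, and using $q\le1/2$, gives $q^{-2/d}-1\asymp u^2+1/d$. This proves the estimate. Finally, (1) follows from the inequalities
$$\max\{e^{y'-y},y'/y\}\le\frac{e^{y'}-1}{e^y-1}\le e^{y'-y}\,\frac{y'}y\qquad(0<y\le y').\quad∎$$

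**Proposition 2.** *If $d\gg\log n$ and $j$ is fixed, then (4) and (5) hold uniformly for $\|z\|_\infty=O(\ell)$.*

*Proof.* The Gram matrix $\Gamma=\mathrm{Id}+Z/\sqrt d$ of $j$ independent uniform points of $\mathbb S$ has density proportional to $(\det\Gamma)^{(d-j)/2}$ [14, §5.1]. In the coordinates $z$, the normalizing constant tends to that of independent standard normals. We have
$$\partial_{ab}\log\rho=\frac{d-j}{\sqrt d}\,(\Gamma^{-1})_{ab},\qquad(\Gamma^{-1})_{ab}=-\frac{z_{ab}}{\sqrt d}+O(\ell^2/d),$$
which gives (4). Also
$$\log\det\Gamma=-\frac{\operatorname{tr}Z^2}{2d}+\frac{\operatorname{tr}Z^3}{3d^{3/2}}+O(\ell^4/d^2),$$
which gives (5). The cubic term is the one underlying the triangle test of [4]. ∎
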